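# The lifetime of generalized KAM tori in aperiodically forced mechanical systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a finite-time KAM theorem for forcing with arbitrary time dependence. If a nondegenerate integrable system with any number of degrees of freedom is forced with amplitude $\varepsilon$ for a time $T$, then all its tori outside a set of measure $O(\varepsilon^2T^3)$ survive with deformation at most $1/T$. For forced oscillators, the surviving region is covered by elliptic barriers, that is, by closed null geodesics computed from the Cauchy–Green tensor. The estimate is sharp: a frequency sweep attains it, and a sequence of sweeps destroys every generalized KAM curve of an annulus in a time of order $\varepsilon^{-2/3}$. Under a model of chaotic forcing, the folding time of a torus, multiplied by $\varepsilon^{2/3}$, converges in law to the first shock time of a stochastic Burgers equation. The results apply to the undamped Duffing oscillator.

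## 1 Introduction

KAM theory explains why most oscillations of a nonlinear conservative system stay regular under weak periodic or quasiperiodic forcing. It does so by excluding resonances with the frequencies of the force. A force given as a finite record without recurrence has no such list of frequencies, and it defines no Poincaré map.

Hadjighasem, Farazmand and Haller [1] proposed that KAM curves nevertheless have counterparts under such forcing. Using the geodesic theory of transport barriers [2], they computed closed material curves of a chaotically forced Duffing oscillator that barely deform, and called them generalized KAM tori. Their evidence is numerical, and concerns one force over a window of length $4\pi$. The detection method was later extended to uniformly stretching curves [3].

For which forces do these tori exist, and how long do they last? Wiggins and Mancho [4] pointed out that no finite-time or aperiodic KAM theorem was available to answer this. The persistence and stability theorems we know of all restrict the time dependence. It is taken to be almost periodic [5], slow [6], or decaying [7,8,9,10]. For a force known only to be bounded by $\varepsilon$, we know of no result beyond the elementary time scale $\varepsilon^{-1/2}$.

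A longer scale is familiar from random problems. Small white noise gives a one-degree-of-freedom Hamiltonian system a Lyapunov exponent of order $\varepsilon^{2/3}$ [11,12]. Rays in a weak random medium reach a caustic after a distance of order $\varepsilon^{-2/3}$ [13,14]. These results do not address an individual deterministic force, and they neither construct nor exclude material tori of arbitrary initial shape.

In this paper, we show that $\varepsilon^{-2/3}$ is the lifetime of generalized KAM tori without any statistical assumption. For a forced oscillator, let $\mathcal D(\varepsilon,T)$ be the largest measure of actions, in a fixed interval $A$, that a force with $|f|\le\varepsilon$ can leave without a generalized KAM curve on $[0,T]$. For all large $T$, we prove

$$
\begin{aligned}
&\mathcal D=0 &&\text{if } \varepsilon T^2\le c,\\
&c\min(1,\varepsilon^2T^3)\le \mathcal D\le C\min(1,\varepsilon^2T^3) &&\text{if } \varepsilon T^2\ge C,\\
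&\mathcal D=|A| &&\text{if } \varepsilon^2T^3\ge C.
\end{aligned}\tag{1}
$$

The upper bound holds in any number of degrees of freedom. We also prove that the geodesic method finds the surviving curves, and we determine the lifetime distribution under chaotic forcing.

Several ingredients are borrowed. We replace the Diophantine condition by a maximal inequality for Fourier integrals, a device used for Schrödinger operators with slowly decaying potentials [15]. Subtracting the integrated force is standard for the stochastic Burgers equation [16]. The impulse gained in a passage through resonance is classical [17]. Our break-up criterion is a finite-time relative of converse KAM arguments [18], and our use of reversibility follows the method of symmetry lines [19].

Section 2.1 defines the objects studied, and Section 2.2 reduces the flow map near a torus to a simpler system. Section 3.1 proves persistence and detection. Section 3.2 proves break-up, first for a sweep and then for chaotic forcing. Section 3.3 treats the Duffing oscillator, and Section 4 summarizes.

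## 2 Set-up

Let $x\in\mathbb R^{2n}$ be canonical coordinates. Suppose the unforced system has action-angle variables $x=x(\theta,I)$ on $\mathbb T^n\times D$, where $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $D$ is bounded and open. The forced system has the Hamiltonian

$$H=h(I)+P(\theta,I,t),\qquad 0\le t\le T. \tag{2}$$

We assume that $h$ and the chart extend smoothly past the boundary of $D$. We write $\omega=\nabla h$ and $B=D^2h$, and assume the twist condition $\det B\neq0$ on $\overline D$. We fix a compact set $A\subset D$.

The perturbation need only be measurable in $t$. We assume that

$$p(t)=\|P(\cdot,\cdot,t)\|_{C^{2n+5}(\mathbb T^n\times D)}$$

is square integrable, and set

$$K=T\,\|p\|_{L^2(0,T)},\qquad \mu=\frac1T+\int_0^Tp\,dt\ \le\ \frac1T+\frac K{\sqrt T}. \tag{3}$$

If $p\le\varepsilon$, then $K^2\le\varepsilon^2T^3$. Unless stated otherwise, $c$, $C$, $T_0$ and the constants in $O(\cdot)$ depend only on the unforced system, $A$ and $D$.

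Our main example is the oscillator

$$\dot x_1=x_2,\qquad \dot x_2=-V'(x_1)+f(t), \tag{4}$$

with $V$ smooth and bounded below. Here $A$ and $D$ are intervals of positive length, $2\pi I$ is the area enclosed by an unforced periodic orbit, $\omega>0$, and we write $b=h''$.

We put $\theta=0$ at the right turning point. The reflection $x_2\mapsto-x_2$ then becomes $\theta\mapsto-\theta$, and

$$P=-f(t)\,q(\theta,I),\qquad q=x_1(\theta,I)=\sum_{k\ge0}q_k(I)\cos k\theta .$$

Since $q$ decreases on $(0,\pi)$, we have $q_1=-\frac2\pi\int_0^\pi\partial_\theta q\,\sin\theta\,d\theta>0$.

### 2.1 Elliptic barriers and generalized KAM tori

Let $F_0^t$ be the flow map and $\mathbf C=(DF_0^T)^\top DF_0^T$ the Cauchy–Green tensor. For $n=1$, a curve $r$ is a *$\lambda$-line* if

$$\langle r',\mathbf C\,r'\rangle=\lambda^2|r'|^2 .$$

Such a curve is stretched uniformly by the factor $\lambda$, and is a null geodesic of $\mathbf C-\lambda^2\,\mathrm{Id}$. Following [3], we call closed $\lambda$-lines *elliptic barriers*. For $\lambda=1$ they are the closed shearlines of [1,2].

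A material torus $\gamma_t=F_0^t(\gamma_0)$ is a *generalized KAM torus* on $[0,T]$ if every $\gamma_t$ lies in $\mathbb T^n\times D$ and is a continuous graph $I=U_t(\theta)$. This asks only that the torus never folds. Our existence results give much more, and our non-existence results exclude even this.

For the oscillator, a *loop* is a material Jordan curve that winds once around $\mathbb T\times D$ and stays in it for $0\le t\le T$. Its *action* is its enclosed area divided by $2\pi$, which is constant in time. By comparison of areas, a loop of action $I_0$ meets the circle $I=I_0$ at every time.

We write $\operatorname{Var}\gamma$ for the total variation of $\theta$ along $\gamma$. A graph has $\operatorname{Var}\gamma=2\pi$, and every loop has length at least $c\operatorname{Var}\gamma$.

### 2.2 The flow map near an unforced torus

Fix $I_0\in A$, and evaluate $\omega$, $B$, $b$ and $q_k$ at $I_0$. We introduce the variables

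$$t=sT,\qquad\theta=\omega t+\varphi,\qquad I=I_0+u/T,$$

and the *impulse profile*

$$X(s,\varphi)=-T\int_0^{sT}\partial_\theta P(\varphi+\omega t,I_0,t)\,dt,\qquad 0\le s\le1. \tag{5}$$

For the oscillator, this is

$$X=-\sum_{k\ge1}kq_k\operatorname{Im}\big(e^{ik\varphi}Z_k(s)\big),\qquad Z_k(s)=T\int_0^{sT}f(t)e^{ik\omega t}\,dt. \tag{6}$$

Let $\|\cdot\|$ be the largest sup norm of the $\varphi$-derivatives of order at most three. Set $\|X\|_\infty=\sup_s\|X(s)\|$ and $\|X\|_1=\int_0^1\|X(s)\|\,ds$. To any profile $Y(s,\varphi)$ we associate the *reduced system*

$$\varphi'=B(w+Y),\qquad w'=-\partial_\varphi Y\,B(w+Y). \tag{7}$$

**Lemma 1.** *Let $M,R>0$ and $\|X\|_\infty,\|Y\|_\infty\le M$. Suppose that $e=\mu+\|X-Y\|_1$ is below a threshold depending on $M$ and $R$. Then the trajectories of (2) with $|u(0)|\le R$ stay in $\mathbb T^n\times D$. With $w=u-X(s,\varphi)$, the map $(\varphi_0,u_0)\mapsto(\varphi(s),w(s))$ is within $C_{M,R}\,e$ of the time-$s$ map of (7) in $C^1(\mathbb T^n\times\{|u_0|\le R\})$, for all $s\in[0,1]$.*

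*Proof.* Hamilton's equations become $\varphi'=Bu+e_1$ and $u'=\partial_sX(s,\varphi)+e_2$, where

$$
\begin{aligned}
e_1&=T\big[\nabla h(I_0+u/T)-\omega\big]-Bu+T\,\partial_IP(\varphi+\omega t,I_0+u/T,t),\\
e_2&=-T^2\big[\partial_\theta P(\varphi+\omega t,I_0+u/T,t)-\partial_\theta P(\varphi+\omega t,I_0,t)\big].
\end{aligned}
$$

On a bounded set of $u$, Taylor's formula bounds the $C^1$ norms of $e_1$ and $e_2$ in $(\varphi,u)$ by a multiple of $1/T+Tp(sT)$. The integral of this quantity over $s$ is $\mu$. Passing to $w$ removes the large term $\partial_sX$:

$$\varphi'=B(w+X)+e_1,\qquad w'=-\partial_\varphi X\,\big[B(w+X)+e_1\big]+e_2,\qquad w(0)=u_0. \tag{8}$$

The field in (7) grows at most linearly in $w$. Its trajectories from $|w|\le R$ therefore stay in a set $|w|\le R_1(M,R)$. On $|w|\le R_1+1$ this field is bounded in $C^2$, and its $C^1$ distance from the field in (8) is at most

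$$C_{M,R}\big(\|X(s)-Y(s)\|+1/T+Tp(sT)\big).$$

The integral of this bound over $s$ is $C_{M,R}\,e$.

By Gronwall's inequality, the trajectories of the two systems differ by at most a multiple of $e$. For small $e$, those of (8) thus remain in $|w|\le R_1+1$. They also remain in the chart, because $1/T\le e$. Gronwall's inequality for the variational equations gives the same bound for the derivatives. ∎

The same argument shows that the flow of (7) depends continuously on $Y$, in the $C^1$ sense.

The next estimate takes the place of the Diophantine condition. It uses the Carleson–Hunt inequality [20, Ch. 6]: for $g\in L^2(0,T)$, the function

$$g^*(\nu)=\sup_{0\le t\le T}\Big|\int_0^tg(t')e^{i\nu t'}dt'\Big|$$

satisfies $\|g^*\|_{L^2(\mathbb R)}\le C\|g\|_{L^2}$, with an absolute constant.

**Lemma 2.** $\displaystyle\int_A\|X\|_\infty^2\,dI_0\le CK^2$.

*Proof.* Multiply $P$ by a smooth cutoff in $I$ that equals $1$ on $A$ and is supported in $D$. Expand the product in a Fourier series in $\theta$ and $I$, using a cube of side $d$ that contains $D$. For $I\in A$ this gives

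$$P=\sum_{k,l\in\mathbb Z^n}p_{kl}(t)\,e^{ik\cdot\theta+2\pi i\,l\cdot I/d},\qquad |p_{kl}(t)|\le\frac{C\,p(t)}{(1+|k|+|l|)^{2n+5}}.$$

The terms with $k=0$ do not contribute to (5), so

$$\|X\|_\infty\le CT\sum_{k\ne0,\;l}|k|^4\,p_{kl}^*\big(k\cdot\omega(I_0)\big).$$

By the twist condition, $A$ is covered by finitely many balls on which $\omega$ is a diffeomorphism with bounded image and with Jacobian bounded away from zero. Changing variables to $\omega$ and integrating first in the direction of $k$, we get

$$\int_A p_{kl}^*\big(k\cdot\omega(I_0)\big)^2\,dI_0\le \frac C{|k|}\int_{\mathbb R}p_{kl}^*(\nu)^2\,d\nu\le C\|p_{kl}\|_{L^2}^2 .$$

Minkowski's inequality now bounds the $L^2(A)$ norm of $\|X\|_\infty$ by

$$CT\|p\|_{L^2}\sum_{k,l}(1+|k|+|l|)^{-2n-1}\le CK.\qquad∎$$

## 3 Results

### 3.1 Persistence and detection under arbitrary forcing

**Theorem 1.** *For every $T\ge T_0$ and every perturbation $P$, there is a set $G\subset A$ with*

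$$|A\setminus G|\le C\,T^2\int_0^Tp(t)^2\,dt=CK^2$$

*such that the following hold for each $I_0\in G$.*

*(a) The torus $I=I_0$ is the initial position of a generalized KAM torus on $[0,T]$. For all $t\in[0,T]$, it satisfies $\|U_t-I_0\|_{C^1}\le1/T$, and its trajectories satisfy $|\theta(t)-\theta(0)-\omega t|\le1$.*

*(b) At every point of the initial torus, $\mathbf C$ has $n$ eigenvalues in $[cT^2,CT^2]$ and $n$ eigenvalues in $[cT^{-2},CT^{-2}]$. The eigenspace of the latter group makes an angle of at most $C/T$ with the tangent space of the torus.*

*If $T\int_0^Tp\,dt\le c$, then $G=A$.*

*Proof.* Put $R=1$ in general, and $R=16/\min_A|b|$ for the oscillator. Fix $\delta>0$ small enough for this proof and the next, and take $T_0\ge2/\delta$. Define

$$G=\{I_0\in A:\|X\|_\infty\le\delta\}\ \text{ if }\mu\le\delta,\qquad G=\emptyset\ \text{ if }\mu>\delta.$$

In the first case, the measure bound follows from Lemma 2 and Chebyshev's inequality. In the second case, (3) gives $K\ge\delta/2$, and the bound is trivial. If $T\int p\le c$ with $c$ small, then $\mu\le\delta$, and (5) gives $\|X\|_\infty\le\delta$ for every $I_0$. Hence $G=A$.

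Let $I_0\in G$. Lemma 1 with $M=1$ and $Y=0$ yields

$$\varphi(s)=\varphi_0+sBu_0+O(\delta),\qquad u(s)=u_0+O(\delta), \tag{9}$$

with errors measured in $C^1$ on $|u_0|\le R$, uniformly in $s$. For $u_0=0$, the map $\varphi_0\mapsto\varphi(s)$ is $C^1$-close to the identity, so it is a diffeomorphism of $\mathbb T^n$. The image of the torus is therefore a graph, with $\|U_t-I_0\|_{C^1}=O(\delta/T)$. This proves (a).

By (9), the Jacobian of $F_0^T$ in the variables $(\theta,I)$ is

$$\begin{pmatrix}\mathrm{Id}+O(\delta)&T\,(B+O(\delta))\\ O(\delta/T)&\mathrm{Id}+O(\delta)\end{pmatrix}.$$

Its norm is at most $CT$, and it expands the $n$-dimensional subspace $d\theta=0$ by at least $cT$. The chart distorts lengths by bounded factors, so $DF_0^T$ has $n$ singular values in $[cT,CT]$. Since $DF_0^T$ is symplectic, its other singular values are their reciprocals.

On the tangent space $dI=0$, the Jacobian is bounded by $C$. A unit tangent vector thus has a component of at most $C/T$ in the strongly expanded eigenspace of $\mathbf C$. This proves (b). ∎

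Part (b) extends Cauchy–Green detection to several degrees of freedom, a problem raised at the end of [1]. For one degree of freedom, the geodesic method produces exact closed curves.

**Theorem 2.** *For the oscillator (4), let $T\ge T_0$ and $I_0\in G$. Through every point of the circle $I=I_0$ passes a smooth closed $\lambda$-line with $|\lambda-1|\le C/T$. It is the initial position of a generalized KAM curve with $\|U_t-I_0\|_{C^1}\le C/T$ for all $t\in[0,T]$.*

*If $f(T-t)=f(t)$, one can take $\lambda=1$, so that the curve is a closed shearline.*

Elliptic barriers therefore cover the annulus $\mathbb T\times A$ up to an area $CK^2$. Their relative change of length is $O(1/T)$ at all intermediate times, as well as at the final time.

*Proof.* **Step 1: Coordinates.** Write $\theta=\varphi_0$ and $y=\varphi(1)$, both lifted to $\mathbb R$. By (9) and the choice of $R$, each point of the strip

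$$S=\{(\theta,y):|y-\theta|\le15\}$$

corresponds to exactly one trajectory with $|u_0|\le R$. The initial and final values of $u$ are smooth functions $u^0,u^1$ on $S$. Both equal $(y-\theta)/b+O(\delta)$ in $C^1$, and both are invariant under translation by $(2\pi,2\pi)$.

A curve $y(\theta)$ in $S$ of slope $z$ defines a material curve. Its initial and final tangent vectors are

$$
\begin{aligned}
v_0&=\partial_\theta x+T^{-1}(u^0_\theta+zu^0_y)\,\partial_Ix&&\text{at }(\theta,\ I_0+u^0/T),\\
v_1&=z\,\partial_\theta x+T^{-1}(u^1_\theta+zu^1_y)\,\partial_Ix&&\text{at }(y+\omega T,\ I_0+u^1/T).
\end{aligned}
$$

The curve is a $\lambda$-line precisely when $|v_1|=\lambda|v_0|$.

**Step 2: A scalar equation.** Let $\ell(\theta)=\int_0^\theta|\partial_\theta x(\theta',I_0)|\,d\theta'$ and $L=\ell(2\pi)$. Let $z_0=4\max|\partial_\theta x|/\min|\partial_\theta x|$, with the extrema taken over $\mathbb T\times A$. For $z\in[1/z_0,z_0]$ and $\lambda\in[\frac12,\frac32]$,

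$$|v_1|-\lambda|v_0|=z\,\ell'(y+\omega T)-\lambda\,\ell'(\theta)+O(1/T),$$

and the $z$-derivative of the left side is $\ell'(y+\omega T)+O(1/T)>0$. There is thus exactly one root $z$ in this range. It defines a smooth differential equation

$$\frac{dy}{d\theta}=\Gamma(\theta,y,\lambda)=\frac{\lambda\,\ell'(\theta)}{\ell'(y+\omega T)}+O(1/T), \tag{10}$$

which is invariant under translation by $(2\pi,2\pi)$.

**Step 3: Closing the curve.** Start at the point $(\theta_*,y_*)$ that corresponds to $u_0=0$. Then $|y_*-\theta_*|<1$. For $|\theta-\theta_*|\le2\pi$, integration of (10) gives

$$\ell(y+\omega T)-\ell(y_*+\omega T)=\lambda\big[\ell(\theta)-\ell(\theta_*)\big]+O(1/T). \tag{11}$$

The right side is less than $2L$ in absolute value, so $|y-y_*|<4\pi$. Since $y$ increases with $\theta$, we obtain $|y-\theta|<1+4\pi<15$. The solution therefore stays in $S$ on this interval.

By (11), the quantity $y(\theta_*+2\pi)-y_*-2\pi$ has the sign of $(\lambda-1)L+O(1/T)$. It is continuous in $\lambda$, so it vanishes for some $\lambda$ with $|\lambda-1|\le C/T$. By translation invariance, the corresponding $\lambda$-line is smooth and closed.

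**Step 4: Intermediate times.** Along this curve, (9) gives

$$\frac{d\varphi(s)}{d\theta}=1-s+s\Gamma+O(\delta)\ge\frac1{2z_0},$$

while $u(s)$ and $du(s)/d\theta$ are bounded. Each advected image is therefore a graph with $\|U_t-I_0\|_{C^1}\le C/T$.

**Step 5: Symmetric forcing.** Suppose $f(T-t)=f(t)$. If $(\theta(t),I(t))$ is a trajectory, then so is $(-\theta(T-t),I(T-t))$. Write $\theta_1=y+\omega T$ for the final angle. Reversal then acts on $S$ by the maps

$$\iota_j(\theta,\theta_1)=(2\pi j-\theta_1,\ 2\pi j-\theta),\qquad j\in\mathbb Z.$$

Indeed, $\iota_j$ preserves $\theta_1-\theta$, and the reversed trajectory starts with $|u|=|u^1|\le R$.

Reversal exchanges the initial and final curves, up to a Euclidean reflection, and replaces the slope $z$ by $1/z$. Hence $\iota_j$ permutes the solution curves of (10) with $\lambda=1$. It also fixes the line $\theta+\theta_1=2\pi j$ pointwise.

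Along the solution with $\lambda=1$ through $(\theta_*,y_*)$, the sum $\theta+\theta_1$ increases by more than $4\pi$ over $|\theta-\theta_*|\le2\pi$. The solution thus meets two consecutive fixed lines. By uniqueness, its maximal extension is invariant under $\iota_j$ and $\iota_{j+1}$. Their composition is the translation by $(2\pi,2\pi)$, so the curve is closed. Step 4 applies to it unchanged. ∎

### 3.2 Break-up of generalized KAM curves

We now consider the oscillator (4). The next lemma shows that one sufficiently strong impulse folds every loop of a given action, whatever its initial shape.

**Lemma 3.** *For each $M$ there is $\delta_M>0$ with the following property. Let*

$$Y(s,\varphi)=\kappa\,\mathbf 1_{\{s>s_*\}}\sin(\varphi+\alpha),\qquad s_*\in[\tfrac14,\tfrac34],\qquad 16/|b|\le\kappa\le M.$$

*If $\|X\|_\infty\le M$ and $\mu+\|X-Y\|_1\le\delta_M$, then every loop of action $I_0$ satisfies*

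$$\max(\operatorname{Var}\gamma_0,\operatorname{Var}\gamma_T)\ge|b|\kappa/2\ge8.$$

*In particular, $\gamma_0$ and $\gamma_T$ are not both graphs.*

*Proof.* In (7), the quantity $w+Y(s,\varphi)$ is constant along trajectories, except for a jump at $s_*$. Put $m=\varphi_0+s_*bu_0$ and $R=3M$. For small $\delta_M$, Lemma 1 gives

$$\varphi(1)=\varphi_0+bu_0+(1-s_*)\,b\kappa\sin(m+\alpha)+\rho,\qquad|\rho|\le1, \tag{12}$$

whenever $|u_0|\le R$.

Suppose first that $\gamma_0$ is not contained in $|u_0|<R$. Since it meets $u_0=0$, it also contains a point with $|u_0|=R$. By (12), the values of $\varphi(1)-\varphi_0$ at these two points differ by at least

$$|b|R-2|b|\kappa-2\ge|b|\kappa-2.$$

Going around the closed curve, we get $\operatorname{Var}\gamma_0+\operatorname{Var}\gamma_T\ge2|b|\kappa-4$, which suffices.

Otherwise, (12) holds on the whole loop, and

$$\Theta:=(1-s_*)\varphi_0+s_*\varphi(1)=m+\beta\sin(m+\alpha)+s_*\rho,\qquad\beta=s_*(1-s_*)\,b\kappa .$$

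Orient the loop so that $m$ and $\Theta$ increase by $2\pi$ in one circuit. Start at a point where $\beta\sin(m+\alpha)=|\beta|$. Before the circuit ends, there is a point where $m$ has increased by exactly $\pi$.

Up to that point, $\Theta$ decreases by at least $2|\beta|-\pi-2$. Over the remaining arc, it must then increase by at least $2|\beta|+\pi-2$. Its total variation is therefore at least

$$4|\beta|-4\ge\tfrac34|b|\kappa-4\ge|b|\kappa/2 .$$

Since $\Theta$ is a convex combination of $\varphi_0$ and $\varphi(1)$, this variation is at most $\max(\operatorname{Var}\gamma_0,\operatorname{Var}\gamma_T)$. ∎

#### Case 1: A frequency sweep

**Theorem 3.** *Let $\Lambda\ge8$. There are constants $c,C,T_0$, depending also on $\Lambda$, such that the following hold for $T\ge T_0$.*

*(a) If $\varepsilon T^2\ge C$, there are a force with $|f|\le\varepsilon$ and an interval $A'\subset A$ of length at least $c\min(1,\varepsilon^2T^3)$, such that every loop with action in $A'$ has $\max(\operatorname{Var}\gamma_0,\operatorname{Var}\gamma_T)\ge\Lambda$.*

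*(b) If $\varepsilon^2T^3\ge C$, there is a force with $|f|\le\varepsilon$ such that every loop with action in $A$ has $\operatorname{Var}\gamma_t\ge\Lambda$ for some $t\in[0,T]$.*

*Proof.* Set

$$\zeta=\frac{2\Lambda}{\min_A|b|q_1},\qquad\Delta_0=\min\Big(\tfrac12\min_A\omega,\ |\omega(A)|\Big).$$

For $0<\Delta\le\Delta_0$ and $\nu>0$, consider the sweep

$$f=\varepsilon_1\cos\psi,\qquad\psi(t)=\nu t+\frac{\Delta}{2T}\Big(t-\frac T2\Big)^2,\qquad\varepsilon_1=\zeta\sqrt{\frac{2\Delta}{\pi T^3}}. \tag{13}$$

Let $N=T\Delta\ge2$, so that $T\varepsilon_1=O(N^{-1/2})$ and $\mu=O(N^{-1/2})$. Take any $I_0\in A$ with $|\omega-\nu|\le\Delta/4$. Then $\psi'\in[\omega/2,3\omega/2]$ on $[0,T]$. Moreover, $\psi'(s_*T)=\omega$ for

$$s_*=\tfrac12+(\omega-\nu)/\Delta\in[\tfrac14,\tfrac34].$$

Inserting (13) into (6) produces integrals with the phases $k\omega t\pm\psi(t)$. Every phase except $\omega t-\psi(t)$ has a monotone derivative that is at least $\omega/2$. After integration by parts, each such term contributes $O(T\varepsilon_1)$ to $Z_k$, uniformly in $k$ and $s$.

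The remaining phase is $\alpha_0-\Delta(t-s_*T)^2/(2T)$, with a constant $\alpha_0$. Its contribution to $Z_1$ is

$$\frac{\zeta e^{i\alpha_0}}{\sqrt{2\pi}}\int_{-s_*\sqrt N}^{(s-s_*)\sqrt N}e^{-iy^2/2}\,dy
=\zeta e^{i(\alpha_0-\pi/4)}\,\mathbf 1_{\{s>s_*\}}+O\Big(\frac1{1+\sqrt N\,|s-s_*|}\Big),$$

by the usual tail bound for the Fresnel integral.

The coefficients $q_k$ decay faster than any power of $k$. Hence $\|X\|_\infty\le M$, with $M$ independent of $N$, and

$$\|X-Y\|_1=O(N^{-1/2}\log N)$$

for a profile $Y$ as in Lemma 3 with $\kappa=q_1\zeta$. We enlarge $M$ so that $\kappa\le M$. Since $|b|\kappa\ge2\Lambda$, that lemma gives $\max(\operatorname{Var}\gamma_0,\operatorname{Var}\gamma_T)\ge\Lambda$ as soon as $N$ exceeds a constant $N_0$.

For (a), let $\nu$ be the midpoint of $\omega(A)$, and take

$$\Delta=\min\big(\Delta_0,\ \pi\varepsilon^2T^3/(2\zeta^2)\big).$$

Then $\varepsilon_1\le\varepsilon$, and $N\ge N_0$ once $T$ and $\varepsilon T^2$ are large. The interval $A'=\{I_0\in A:|\omega(I_0)-\nu|\le\Delta/4\}$ has length at least $c\Delta$.

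For (b), cover $\omega(A)$ by a fixed number of intervals of length $\Delta_0/2$, centered at points of $\omega(A)$. Divide $[0,T]$ into the same number of equal parts. On each part, apply the sweep with $\Delta=\Delta_0$ centered on one of these intervals. The amplitude required is at most $CT^{-3/2}$. The action of a loop is conserved, so the preceding argument applies to the loop on one of the parts. ∎

Theorems 1 and 3 together prove (1). Since $\Lambda$ is arbitrary, relaxing the graph condition to any fixed bound on the length of the curve does not lengthen the time scale.

The sweep (13) is analytic and of size $O(\varepsilon)$ on a complex neighborhood of $[0,T]$ of fixed width. Smoothness of the force in time therefore cannot improve the exponent either. Adding $n-1$ unforced oscillators to (4) shows that the measure bound of Theorem 1 is sharp for every $n$.

#### Case 2: Chaotic forcing

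The same time scale governs forces that are not designed to resonate. Let

$$f(t)=\varepsilon\sum_{j\ge0}a_j\,g(t-j). \tag{14}$$

The pulse $g$ is bounded, supported in $[0,1]$, and not almost everywhere zero. The $a_j$ are bounded, independent and identically distributed, with mean $0$ and variance $1$. One example is the sequence of signs along an orbit of the chaotic map $\xi\mapsto1-2\xi^2$, with initial condition drawn from its invariant density.

Put $\hat g(\nu)=\int g(t)e^{i\nu t}dt$. We call $I_0$ *admissible* if $\omega/\pi$ is irrational and $\hat g(\omega)\ne0$. This excludes only countably many actions. Let $t_*(I_0)$ be the first time at which the image of the circle $I=I_0$ has a tangent parallel to the $I$-axis, or leaves the chart.

Let $\mathcal B_k$ be independent standard complex Brownian motions, normalized by $\mathbb E|\mathcal B_k(\sigma)|^2=\sigma$. Define

$$W(\sigma,\varphi)=-\sum_{k\ge1}kq_k\operatorname{Im}\big(\hat g(k\omega)\,e^{ik\varphi}\,\mathcal B_k(\sigma)\big).$$

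Solve (7) for $\sigma\ge0$ with $Y=W$ and $w(0)=0$. Let $\tau_*(I_0)>0$ be the first time at which $J=\partial\varphi/\partial\varphi_0$ vanishes for some $\varphi_0$. With $u=w+W$, these solutions are the characteristics of

$$\partial_\sigma u+b\,u\,\partial_\varphi u=\partial_\sigma W,\qquad u(0,\cdot)=0 .$$

Thus $\tau_*$ is the first shock time of this stochastic Burgers equation.

**Theorem 4.** *Consider the force (14) as $\varepsilon\to0$.*

*(a) For admissible $I_0$, the variable $\varepsilon^{2/3}t_*$ converges in law to $\tau_*$.*

*(b) For admissible $I_0$, there is $\varrho=\varrho(I_0)<1$ such that, for every $\tau>0$,*

$$\limsup_{\varepsilon\to0}\ \mathbb P\big(\text{some generalized KAM curve of action }I_0\text{ exists on }[0,\tau\varepsilon^{-2/3}]\big)\le\varrho^{\lfloor\tau\rfloor}.$$

*Here $\mathbb P$ is understood as outer probability. In particular, $\tau_*<\infty$ almost surely.*

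*(c) For all but countably many $\tau>0$,*

$$\big|\{I_0\in A:t_*(I_0)>\tau\varepsilon^{-2/3}\}\big|\ \longrightarrow\ \int_A\mathbb P\big(\tau_*(I_0)>\tau\big)\,dI_0\quad\text{in probability.}$$

*Proof.* **Convergence of the profile.** Let $\varepsilon^{2/3}T\to\tau$. Then $\mu\to0$ and $\varepsilon T^{3/2}\to\tau^{3/2}$. By (6),

$$Z_k(s)=\varepsilon T^{3/2}\,\hat g(k\omega)\;T^{-1/2}\sum_{j<sT}a_je^{ik\omega j}+O(T^{-1/2}),$$

uniformly in $k$ and $s$.

We use the martingale invariance principle [21, Thm. 7.1.4]. It states that vector martingales starting at zero, whose jumps tend uniformly to zero and whose predictable covariations converge to $s\Sigma$, converge in law to Brownian motion with covariance $\Sigma$. Since $\omega/\pi$ is irrational, for $k,l\ge1$ we have

$$T^{-1}\sum_{j<sT}e^{i(k-l)\omega j}\to s\,\delta_{kl},\qquad T^{-1}\sum_{j<sT}e^{i(k+l)\omega j}\to0 .$$

Any finite collection of the $Z_k$ therefore converges jointly to $\tau^{3/2}\hat g(k\omega)\mathcal B_k$.

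Doob's inequality bounds $\mathbb E\sup_s|Z_k|^2$ uniformly in $k$ and $\varepsilon$. Since $\sum k^4|q_k|<\infty$, the tail of the series (6) is uniformly small in mean. It follows that

$$X\ \Rightarrow\ \tau^{3/2}W(s,\varphi)\ \overset{\text{law}}{=}\ \tau W(\tau s,\varphi)\qquad\text{in }C([0,1],C^3(\mathbb T)). \tag{15}$$

**Proof of (a).** Take $T=\tau\varepsilon^{-2/3}$. By (15), $\|X\|_\infty$ is bounded in probability. Lemma 1 with $Y=X$ then shows that $\partial\varphi/\partial\varphi_0$ along the true trajectories with $u_0=0$ differs from its value for (7) by a quantity that tends to zero in probability, uniformly in $(s,\varphi_0)$.

The flow of (7) depends continuously on the profile. The substitution $\sigma=\tau s$, $w=\tau\tilde w$ turns the profile $\tau W(\tau s,\varphi)$ into $W$. Hence the minimum of $\partial\varphi/\partial\varphi_0$ along the true trajectories converges in law to

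$$J_\tau=\min_{\sigma\le\tau,\ \varphi_0}J .$$

Zeros of $J$ in $\sigma$ are transverse. Indeed,

$$J'=b\,\big(\partial w/\partial\varphi_0+J\,\partial_\varphi W\big)$$

is continuous, and the pair $(J,\partial w/\partial\varphi_0)$ never vanishes, since it solves a linear system with nonzero initial data. Thus $J_\tau>0$ when $\tau<\tau_*$, and $J_\tau<0$ when $\tau>\tau_*$. Whenever $\mathbb P(\tau_*=\tau)=0$, we conclude that $\mathbb P(t_*>T)\to\mathbb P(\tau_*>\tau)$.

**Proof of (b).** Take $T=\lfloor\varepsilon^{-2/3}\rfloor$, $\kappa=16/|b|$, $M=\kappa+1$ and $Y=\kappa\mathbf 1_{\{s>1/2\}}\sin\varphi$. The set

$$\mathcal O=\{X:\ \|X\|_\infty<M,\ \ \|X-Y\|_1<\delta_M/2\}$$

is open in $C([0,1],C^3(\mathbb T))$. It contains $\kappa\chi(s)\sin\varphi$ for a sufficiently steep continuous ramp $\chi$ with $\chi(0)=0$.

The harmonics of $W$ are independent. Since $q_1\hat g(\omega)\neq0$, the first harmonic lies arbitrarily close to $\kappa\chi(s)\sin\varphi$ with positive probability. Any finite number of further harmonics are arbitrarily small with positive probability, and a far enough tail is small with probability at least $\frac12$. Therefore $\varrho:=1-\mathbb P(W\in\mathcal O)<1$. By (15),

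$$\liminf_{\varepsilon\to0}\mathbb P(X\in\mathcal O)\ge1-\varrho .$$

The window $[0,\tau\varepsilon^{-2/3}]$ contains $\lfloor\tau\rfloor$ consecutive intervals of the integer length $T$. The forces on these intervals, and hence their profiles, are independent and identically distributed. If one profile lies in $\mathcal O$ and $\varepsilon$ is small, Lemma 3 excludes every generalized KAM curve of action $I_0$. This proves the bound. The image of the circle is such a curve until time $t_*$, so (a) gives $\tau_*<\infty$ almost surely.

**Proof of (c).** For almost every pair $(I_0,I_0')$, the numbers $\omega(I_0)$, $\omega(I_0')$ and $\pi$ are rationally independent. The covariance computation above then shows that the two profiles converge jointly to independent limits. So do the two scaled folding times.

For all but countably many $\tau$, we have $\int_A\mathbb P(\tau_*=\tau)\,dI_0=0$. For these $\tau$, Fubini's theorem and dominated convergence show that the first two moments of the measure in (c) tend to the stated integral and to its square. Its variance therefore tends to zero. ∎

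### 3.3 The aperiodically forced Duffing oscillator

The conservative example of [1] is

$$\dot x_1=x_2,\qquad\dot x_2=x_1-x_1^3+f(t).$$

Only the twist condition needs checking. Let $\mathsf K(k)$ and $\mathsf E(k)$ be the complete elliptic integrals. Each family of unforced periodic orbits is parametrized by the modulus $k$, with nonzero derivative of the energy [22, §4.6].

Outside the separatrix, the period is $4\mathsf K\sqrt{2k^2-1}$, which has positive derivative. Inside either well, the period is $2\mathsf K\sqrt{2-k^2}$. Its derivative is a positive multiple of

$$(2-k^2)\mathsf E-2(1-k^2)\mathsf K .$$

This function vanishes at $k=0$ and has derivative $3k(\mathsf K-\mathsf E)>0$, so it is positive.

Theorems 1–4 therefore hold on every compact annulus of periodic orbits that avoids the separatrix and the two centers.

## 4 Summary and Conclusions

We have proved that the generalized KAM tori observed numerically in [1] exist under every weak force, for times up to a small multiple of $\varepsilon^{-2/3}$. The measure of the tori lost is at most of order $\varepsilon^2T^3$, in any number of degrees of freedom. The reason is that a force of limited $L^2$ norm cannot resonate strongly with many frequencies at once. For oscillators, the surviving region is covered by elliptic barriers that stay within $O(1/T)$ of the unforced orbits.

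The time scale cannot be extended. A sequence of sweeps folds every loop in the annulus within a constant multiple of $\varepsilon^{-2/3}$. Chaotic forcing of the form (14) destroys most generalized KAM curves on the same scale, and the measure of circles not yet folded has a deterministic limit given by the stochastic Burgers equation.

These results have three limitations. First, the constants are not explicit, so the theorems do not certify the particular amplitude and window used in [1]. Second, for a general force we obtain $\lambda=1+O(1/T)$, and we have proved $\lambda=1$ only for forces symmetric in time. Third, we have not treated damping, or the hyperbolic barriers that approximate attractors in [1].

## References

1. Hadjighasem, A., Farazmand, M., Haller, G.: Detecting invariant manifolds, attractors, and generalized KAM tori in aperiodically forced mechanical systems. arXiv:1302.1732 (2013)
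2. Haller, G., Beron-Vera, F.J.: Geodesic theory of transport barriers in two-dimensional flows. Physica D 241, 1680–1702 (2012)
3. Haller, G., Beron-Vera, F.J.: Coherent Lagrangian vortices: the black holes of turbulence. J. Fluid Mech. 731, R4 (2013)
4. Wiggins, S., Mancho, A.M.: Barriers to transport in aperiodically time-dependent two-dimensional velocity fields: Nekhoroshev's theorem and "nearly invariant" tori. Nonlin. Processes Geophys. 21, 165–185 (2014)
5. Huang, P., Li, X.: Persistence of invariant tori in integrable Hamiltonian systems under almost periodic perturbations. arXiv:1706.05618 (2017)
6. Fortunati, A., Wiggins, S.: Normal form and Nekhoroshev stability for nearly-integrable Hamiltonian systems with unconditionally slow aperiodic time dependence. arXiv:1311.6290 (2013)
7. Fortunati, A., Wiggins, S.: Persistence of Diophantine flows for quadratic nearly-integrable Hamiltonians under slowly decaying aperiodic time dependence. arXiv:1405.1268 (2014)
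8. Canadell, M., de la Llave, R.: KAM tori and whiskered invariant tori for non-autonomous systems. Physica D 310, 104–113 (2015)
9. Scarcella, D.: Asymptotically quasiperiodic solutions for time-dependent Hamiltonians. Nonlinearity 37 (2024)
10. Scarcella, D., Trujillo, F.: Non-autonomous KAM theory for lower dimensional invariant tori (I): Normally elliptic and hyperbolic cases. arXiv:2607.28452 (2026)
11. Pinsky, M.A., Wihstutz, V.: Lyapunov exponents of nilpotent Itô systems. Stochastics 25, 43–57 (1988)
12. Baxendale, P.H., Goukasian, L.: Lyapunov exponents for small random perturbations of Hamiltonian systems. Ann. Probab. 30, 101–134 (2002)
13. White, B.S.: The stochastic caustic. SIAM J. Appl. Math. 44, 127–149 (1984)
14. Kaplan, L.: Statistics of branched flow in a weak correlated random potential. Phys. Rev. Lett. 89, 184103 (2002)
15. Christ, M., Kiselev, A.: Absolutely continuous spectrum for one-dimensional Schrödinger operators with slowly decaying potentials: some optimal results. J. Amer. Math. Soc. 11, 771–797 (1998)
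16. E, W., Khanin, K., Mazel, A., Sinai, Ya.: Invariant measures for Burgers equation with stochastic forcing. Ann. of Math. 151, 877–960 (2000)
17. Kevorkian, J.: Passage through resonance for a one-dimensional oscillator with slowly varying frequency. SIAM J. Appl. Math. 20, 364–373 (1971)
18. Mather, J.N.: Non-existence of invariant circles. Ergodic Theory Dynam. Systems 4, 301–309 (1984)
19. Lamb, J.S.W., Roberts, J.A.G.: Time-reversal symmetry in dynamical systems: a survey. Physica D 112, 1–39 (1998)
20. Grafakos, L.: Modern Fourier Analysis, 3rd edn. Springer (2014)
21. Ethier, S.N., Kurtz, T.G.: Markov Processes: Characterization and Convergence. Wiley (1986)
22. Guckenheimer, J., Holmes, P.: Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields. Springer (1983)
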